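\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper,margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\kk}{\Bbbk}
\newcommand{\SF}{\mathbb{S}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\title{On a conjecture of Chapoton and Y{\i}ld{\i}r{\i}m about cominuscule posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adapting an interpolation argument of Nie, we prove a conjecture of Chapoton and Y{\i}ld{\i}r{\i}m: over any field, the lattice of order ideals of every cominuscule poset is fractionally Calabi--Yau.
\end{abstract}

\section{Introduction}

Let $\kk$ be a field, and let $A$ be a finite-dimensional $\kk$-algebra of finite global dimension. The bounded derived category $D^b(A)$ of finite-dimensional right $A$-modules has a Serre functor $\SF=-\otimes^{\mathbf L}_A A^*$, which is characterized by natural isomorphisms
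$$\Hom(X,Y)^*\cong\Hom(Y,\SF X).$$
The algebra is called fractionally Calabi--Yau if some positive power of $\SF$ is isomorphic to a shift functor. A finite poset is called fractionally Calabi--Yau if its incidence algebra is.

Let $\Phi$ be an irreducible root system with Coxeter number $h$. Choose a simple root that has coefficient $1$ in the highest root. The positive roots in which this simple root occurs form a subposet $C$ of the root poset, called a cominuscule poset. It is one of the following:
\begin{enumerate}[label=(\alph*)]
\item a rectangle $[a]\times[b]$, with $h=a+b$;
\item a shifted staircase $\{(i,j):1\le i\le j\le n\}$, with $h=2n$, which arises in types $C_n$ and $D_{n+1}$;
\item a double-tailed diamond with $2n-2$ elements, with $h=2n-2$;
\item a poset with $16$ elements in type $E_6$, or with $27$ elements in type $E_7$.
\end{enumerate}

Write $J(C)$ for the lattice of order ideals of $C$. The following conjecture belongs to Chapoton's program \cite{Chapoton}, which relates product formulas to fractionally Calabi--Yau posets.

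\begin{conjecture}[Chapoton and Y{\i}ld{\i}r{\i}m; see \cite{Yildirim} and {\cite[Section 1]{Gottesman}}]\label{conj}
For every cominuscule poset $C$, the lattice $J(C)$ is fractionally Calabi--Yau.
\end{conjecture}

Y{\i}ld{\i}r{\i}m \cite{Yildirim} showed that $\SF^{h+1}$ acts as $\pm1$ on the Grothendieck group in cases (a), (c) and (d). Her methods did not reach the shifted staircases. Gottesman then settled the conjecture for two of the three infinite families, and recorded the shifted staircases as open.

\begin{theorem}\cite[Section 1]{Gottesman}
Conjecture \ref{conj} holds in cases \textup{(a)} and \textup{(c)}. For the rectangle $[a]\times[b]$, one has $\SF^{a+b+1}\cong[ab]$.
\end{theorem}

Rognerud \cite{Rognerud} and Kleinau \cite{Kleinau} proved the corresponding property for the Tamari and Cambrian lattices. We prove Conjecture \ref{conj} in full, by a single argument for all four cases.

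\begin{theorem}\label{main}
Let $C$ be a cominuscule poset, and let $h$ be the Coxeter number of its root system. Over any field, the Serre functor of the incidence algebra of $J(C)$ satisfies
$$\SF^{h+1}\cong[\,|C|\,].$$
\end{theorem}

Thus $\SF^{2n+1}\cong[n(n+1)/2]$ for the shifted staircase, $\SF^{13}\cong[16]$ in type $E_6$, and $\SF^{19}\cong[27]$ in type $E_7$. To our knowledge these three statements are new, and the first is new even on the Grothendieck group. We do not treat Chapoton's companion conjecture on the ideals of the whole root poset.

The plan of the proof comes from Nie's solution \cite{Nie} of a conjecture of Knuth on depth-first search. To compare two recursively defined functions, Nie joins them by a family with one more parameter, finds the difference between consecutive members, and lets the differences telescope. Our extra parameter is a height function $\tau$ on $C$. We attach an algebra $A_\tau$ to each $\tau$, one of these being the incidence algebra, and prove the periodicity for all of them (Theorem \ref{thm-all}). The projective modules of consecutive algebras differ by explicit cones. A run of $|C|$ consecutive steps telescopes to $\SF^{-1}$, and a run of $h|C|$ steps telescopes to a shift of $\SF$. Comparing the two gives the theorem.

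Several other ideas are borrowed. Our elementary step is a tilting mutation \cite{AI} that lifts a toggle of Cameron and Fon-Der-Flaass \cite{CF}. Theorem \ref{thm-equiv} is modelled on the conjugacy of rowmotion and promotion \cite{SW}, and the Weyl group enters as in the work of Rush and Shi \cite{RS} on rowmotion. Theorem \ref{thm-serre} is an analogue of the factorization of the Coxeter functor into reflection functors \cite{BGP}. That a full twist of an exceptional collection gives the Serre functor goes back to Bondal \cite{Bondal}. The passage from objects to functors at the end is a variant of \cite[Theorem 3.1]{Rognerud}.

\section{The proof of the periodicity}

Until Theorem \ref{thm-weights}, $C$ may be any finite poset with a connected Hasse diagram. Its order ideals are denoted by $\kappa,\lambda,\mu,\nu$, and $\lambda+p$ stands for $\lambda\cup\{p\}$ with $p\notin\lambda$. We write $\Hom^\bullet(X,Y)$ for the graded vector space $\bigoplus_i\Hom(X,Y[i])$.

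A \emph{height function} is a map $\tau\colon C\to\mathbb Z$ such that $|\tau(p)-\tau(q)|=1$ for every cover relation $p\lessdot q$. Call such a cover \emph{reversed} if $\tau(p)>\tau(q)$. Call a pair of ideals $(\lambda,\nu)$ \emph{allowed} if $\lambda\subseteq\nu$ and $\nu\setminus\lambda$ does not contain both ends of a reversed cover.

The pairs $\lambda\subseteq\nu$ that are not allowed span an ideal of the incidence algebra of $J(C)$. Define $A_\tau$ to be the quotient by this ideal. It is a directed algebra, so it has finite global dimension. Its indecomposable projective modules $P_\lambda$ satisfy
$$\Hom(P_\lambda,P_\nu)=\begin{cases}\kk\,e_{\lambda\nu}&\text{if $(\lambda,\nu)$ is allowed,}\\0&\text{otherwise,}\end{cases}$$
and $e_{\mu\nu}e_{\lambda\mu}=e_{\lambda\nu}$ whenever $\lambda\subseteq\mu\subseteq\nu$ and $(\lambda,\nu)$ is allowed. If no cover is reversed, then $A_\tau$ is the incidence algebra. Adding a constant to $\tau$ does not change $A_\tau$.

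A \emph{$\tau$-frame} in a triangulated category $\DD$ is a family $E=(E_\lambda)_{\lambda\in J(C)}$ of the form $E_\lambda=\Psi(P_\lambda)$, where $\Psi\colon D^b(A_\tau)\to\DD$ is a triangle equivalence. Every frame satisfies
\begin{equation}\label{eq-directed}
\Hom^\bullet(E_\lambda,E_\nu)=0\qquad\text{unless }\lambda\subseteq\nu.
\end{equation}

An element $p$ is a \emph{local minimum} of $\tau$ if $\tau(q)=\tau(p)+1$ for all its neighbours $q$ in the Hasse diagram. Raising $\tau(p)$ by $2$ then gives another height function, the \emph{flip} of $\tau$ at $p$. A \emph{$p$-pair} is a pair of ideals of the form $\{\lambda,\lambda+p\}$.

We begin with the effect of one flip.

\begin{theorem}\label{thm-flip}
Let $\tau'$ be the flip of $\tau$ at a local minimum $p$, and let $E$ be a $\tau$-frame in $\DD$. Then there is a $\tau'$-frame $E'$ in $\DD$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
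\item If $\lambda$ lies in no $p$-pair, then $E'_\lambda=E_\lambda$.
\item For each $p$-pair $\{\lambda,\lambda+p\}$, we have $E'_{\lambda+p}=E_\lambda$, and there is a triangle
$$E'_\lambda\to E_\lambda\to E_{\lambda+p}\to E'_\lambda[1].$$
\item If $p\in\nu\setminus\mu$, then $\Hom^\bullet(E'_\mu,E_\nu)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $E_\lambda=P_\lambda$. Divide $J(C)$ into four classes. The class $L$ consists of the ideals that miss some lower cover of $p$, and $H$ consists of those that contain some upper cover of $p$. The classes $M^-$ and $M^+$ consist of the smaller and the larger members of the $p$-pairs.

Write $\mu\preceq\nu$ if $\mu\subseteq\nu$ and $\nu\setminus\mu$ contains no reversed cover with both ends different from $p$. This relation is the same for $\tau$ and $\tau'$. Among the covers involving $p$, the reversed ones are those below $p$ for $\tau$, and those above $p$ for $\tau'$. Hence
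\begin{align}
(\mu,\nu)\text{ is allowed for }\tau&\iff\mu\preceq\nu\text{, and not both }\mu\in L\text{ and }p\in\nu,\label{eq-old}\\
(\mu,\nu)\text{ is allowed for }\tau'&\iff\mu\preceq\nu\text{, and not both }p\notin\mu\text{ and }\nu\in H.\label{eq-new}
\end{align}

For $\lambda\in M^-$, let $F_\lambda$ be the complex $P_\lambda\to P_{\lambda+p}$ in degrees $0$ and $1$, with differential $e_{\lambda,\lambda+p}$. Put $\bar\lambda=\lambda\setminus\{p\}$ for $\lambda\in M^+$, and $\bar\lambda=\lambda$ otherwise. Define
$$E'_\lambda=F_\lambda\quad(\lambda\in M^-),\qquad E'_\lambda=P_{\bar\lambda}\quad(\lambda\notin M^-).$$
Then (a) and (b) hold, the objects $E'_\lambda$ generate $D^b(A_\tau)$, and the term of $E'_\lambda$ in degree $0$ is always $P_{\bar\lambda}$.

Let $\lambda\in M^-$. By \eqref{eq-old}, the map $\Hom(P_{\lambda+p},P_\nu)\to\Hom(P_\lambda,P_\nu)$ is bijective if $p\in\nu$. Its source is zero if $p\notin\nu$. Therefore
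\begin{equation}\label{eq-from}
\Hom^\bullet(F_\lambda,P_\nu)=\begin{cases}0&\text{if }p\in\nu,\\ \Hom(P_\lambda,P_\nu)&\text{if }p\notin\nu.\end{cases}
\end{equation}
Together with \eqref{eq-old}, this proves (c). Similarly, the map $\Hom(P_\mu,P_\lambda)\to\Hom(P_\mu,P_{\lambda+p})$ is bijective if $\mu\in M^-\cup H$, and its target is zero if $\mu\in L$. Therefore
\begin{equation}\label{eq-to}
\Hom^\bullet(P_\mu,F_\lambda)=\begin{cases}0&\text{if }\mu\in M^-\cup H,\\ \Hom(P_\mu,P_\lambda)&\text{if }\mu\in L.\end{cases}
\end{equation}
For $\kappa\in M^-$, equation \eqref{eq-from} with $\nu=\kappa+p$ and with $\nu=\kappa$ also gives
$$\Hom^\bullet(F_\lambda,F_\kappa)\cong\Hom^\bullet(F_\lambda,P_\kappa)=\Hom(P_\lambda,P_\kappa).$$
These formulas determine $\Hom^\bullet(E'_\mu,E'_\nu)$ in all cases:
$$\begin{array}{l|cccc}
&\nu\in L&\nu\in M^-&\nu\in M^+&\nu\in H\\\hline
\mu\in L&*&*&*&0\\
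\mu\in M^-&0&*&*&0\\
\mu\in M^+&0&0&*&*\\
\mu\in H&0&0&0&*
\end{array}$$
A star means that the space is concentrated in degree $0$, and that taking the degree $0$ component of a chain map identifies it with $\Hom(P_{\bar\mu},P_{\bar\nu})$. In each starred position, this last space is nonzero exactly when $\mu\preceq\nu$. In each position marked $0$, the pair $(\mu,\nu)$ is not allowed for $\tau'$. By \eqref{eq-new}, the space $\Hom(E'_\mu,E'_\nu)$ is thus one-dimensional for the pairs allowed for $\tau'$, and zero for all other pairs.

For an allowed pair, let $e'_{\mu\nu}$ be the morphism with degree $0$ component $e_{\bar\mu\bar\nu}$. If $\lambda\subseteq\mu\subseteq\nu$ and $(\lambda,\nu)$ is allowed for $\tau'$, comparing degree $0$ components gives $e'_{\mu\nu}e'_{\lambda\mu}=e'_{\lambda\nu}$. Hence $\bigoplus_\lambda E'_\lambda$ is a tilting complex with endomorphism algebra $A_{\tau'}$. By Rickard's theorem \cite{Rickard}, there is a triangle equivalence $D^b(A_{\tau'})\to D^b(A_\tau)$ that sends the indecomposable projectives to the objects $E'_\lambda$. So $E'$ is a $\tau'$-frame.
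\end{proof}

We call $E'$ the flip of $E$ at $p$. Repeated flips connect all of our algebras.

\begin{theorem}\label{thm-equiv}
For any two height functions $\tau$ and $\sigma$, the algebras $A_\tau$ and $A_\sigma$ are derived equivalent.
\end{theorem}

\begin{proof}
Since $C$ is connected, we can add a constant to $\sigma$ so that $\sigma-\tau$ is even and nonnegative everywhere. We use induction on $\sum_p(\sigma(p)-\tau(p))$. If $\sigma\ne\tau$, choose $p$ with $\tau(p)$ minimal subject to $\tau(p)<\sigma(p)$. A neighbour $q$ with $\tau(q)=\tau(p)-1$ would satisfy $\sigma(q)\ge\sigma(p)-1>\tau(q)$, contrary to this choice. So $p$ is a local minimum of $\tau$. The flip at $p$ lowers the sum by $2$, and preserves the derived category by Theorem \ref{thm-flip}.
\end{proof}

For a rectangle and $\tau(i,j)=j-i$, the allowed pairs are the horizontal strips, and $A_\tau$ is a higher Auslander algebra of type $A$. In this case Theorem \ref{thm-equiv} gives the derived equivalence found in \cite{Gottesman}.

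Next comes a standard way to recognize projective and simple objects, which we prove for completeness.

\begin{theorem}\label{thm-recognize}
Let $E$ be a frame in $\DD$. Suppose that objects $X_\lambda\in\DD$, for $\lambda\in J(C)$, satisfy
$$\Hom^\bullet(E_\lambda,X_\lambda)=\kk,\qquad\Hom^\bullet(E_\mu,X_\lambda)=0\quad\text{unless }\mu\subseteq\lambda,$$
where $\kk$ is in degree $0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Hom^\bullet(X_\lambda,X_\mu)=0$ for all $\mu\subsetneq\lambda$, then $X_\lambda\cong E_\lambda$.
\item If $\Hom^\bullet(X_\mu,X_\lambda)=0$ for all $\mu\subsetneq\lambda$, then $\Hom^\bullet(E_\mu,X_\lambda)=0$ for all $\mu\ne\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume again that $E_\lambda=P_\lambda$. Let $\DD_{<\lambda}$ be the triangulated subcategory of complexes whose cohomology is supported on the ideals $\mu\subsetneq\lambda$. It is generated by the corresponding simple modules. The kernel of the map from $P_\lambda$ to its simple top lies in $\DD_{<\lambda}$, and so does the cone $Y_\lambda$ of a nonzero map $P_\lambda\to X_\lambda$. By induction on $|\lambda|$, it follows that $\DD_{<\lambda}$ is generated by the $P_\mu$ with $\mu\subsetneq\lambda$, and also by the $X_\mu$ with $\mu\subsetneq\lambda$.

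In case (a), neither $P_\lambda$ nor $X_\lambda$ has a nonzero map to an object of $\DD_{<\lambda}$. The same then holds for $Y_\lambda$, so $Y_\lambda=0$. In case (b), no object of $\DD_{<\lambda}$ has a nonzero map to $X_\lambda$. This applies to all shifts of the $P_\mu$ with $\mu\subsetneq\lambda$.
\end{proof}

Here is the first telescoping argument. It shows that flipping every element once undoes the Serre functor.

\begin{theorem}\label{thm-serre}
Let $E^0,E^1,\dots,E^N$ be frames, where $E^t$ is the flip of $E^{t-1}$ at $p_t$. Suppose that $p_1,\dots,p_N$ lists each element of $C$ exactly once. Then $\SF E^N_\lambda\cong E^0_\lambda$ for every $\lambda$.
\end{theorem}

\begin{proof}
For $q\in C$, let $\DD^t_+(q)$ be the triangulated subcategory generated by the $E^t_\lambda$ with $q\in\lambda$. Let $\DD^t_-(q)$ be the one generated by the $E^t_\lambda$ with $q\notin\lambda$. By Theorem \ref{thm-flip}(a) and (b), a flip at an element other than $q$ changes neither subcategory. Hence
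\begin{equation}\label{eq-stable}
\DD^0_\pm(p_t)=\DD^{t-1}_\pm(p_t),\qquad\DD^s_-(p_t)=\DD^t_-(p_t)\quad(s\ge t).
\end{equation}
By Theorem \ref{thm-flip}(c), there are no nonzero maps from $\DD^t_-(p_t)$ to $\DD^{t-1}_+(p_t)$. Consequently
\begin{equation}\label{eq-vanish}
\Hom^\bullet(E^s_\lambda,E^0_\mu)=0\qquad\text{if }p_t\in\mu\setminus\lambda\text{ for some }t\le s.
\end{equation}

We claim that
\begin{equation}\label{eq-step}
\Hom^\bullet(E^t_\lambda,E^0_\lambda)\cong\Hom^\bullet(E^{t-1}_\lambda,E^0_\lambda)\qquad(1\le t\le N).
\end{equation}
Write $p=p_t$. There is nothing to prove if $\lambda$ lies in no $p$-pair.

If $\lambda$ is the smaller member of a $p$-pair, there is a triangle $E^t_\lambda\to E^{t-1}_\lambda\to E^{t-1}_{\lambda+p}$. By \eqref{eq-stable} we have $E^0_\lambda\in\DD^{t-1}_-(p)$, so $\Hom^\bullet(E^{t-1}_{\lambda+p},E^0_\lambda)=0$ by \eqref{eq-directed}.

If $\lambda=\kappa+p$ is the larger member of a $p$-pair, there is a triangle $E^t_\kappa\to E^t_\lambda\to E^{t-1}_\lambda$, and $\Hom^\bullet(E^t_\kappa,E^0_\lambda)=0$ by \eqref{eq-vanish}. In both cases \eqref{eq-step} follows.

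Chaining the isomorphisms \eqref{eq-step} gives $\Hom^\bullet(E^N_\lambda,E^0_\lambda)=\kk$. By \eqref{eq-vanish}, we have $\Hom^\bullet(E^N_\lambda,E^0_\mu)=0$ unless $\mu\subseteq\lambda$. By Serre duality, the objects $X_\lambda=\SF E^N_\lambda$ therefore satisfy the hypotheses of Theorem \ref{thm-recognize} for the frame $E^0$. They satisfy the condition in part (a) by \eqref{eq-directed} for the frame $E^N$.
\end{proof}

From here on, $C$ is a cominuscule poset of a simply laced root system $\Phi$. Let $(\alpha_i)_{i\in I}$ be the simple roots, normalized by $\langle\alpha_i,\alpha_i\rangle=2$. Let $W$ be the Weyl group, with simple reflections $s_i$ and longest element $w_0$. Let $\omega$ be the fundamental weight of the chosen simple root, so that
$$C=\{\beta\in\Phi:\langle\omega,\beta\rangle=1\}.$$
The weight $\omega$ is minuscule: $\langle\xi,\beta\rangle\in\{-1,0,1\}$ for all $\xi\in W\omega$ and $\beta\in\Phi$. We need the following classical description of $J(C)$.

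\begin{theorem}[\cite{Proctor,Stembridge}; see also \cite{RS}]\label{thm-weights}
There is a colouring $c\colon C\to I$ such that the two ends of each cover receive adjacent vertices of the Dynkin diagram, and such that
$$\wt(\lambda)=\omega-\sum_{p\in\lambda}\alpha_{c(p)}$$
is a bijection from $J(C)$ to $W\omega$. Moreover, $\mu\subseteq\lambda$ if and only if $\wt(\mu)-\wt(\lambda)$ is a sum of positive roots.
\end{theorem}

Define $\lambda^*$ by $\wt(\lambda^*)=w_0\wt(\lambda)$. Then $\lambda\mapsto\lambda^*$ is an order-reversing involution of $J(C)$. Define
$$d(\lambda)=\#\{\beta>0:\langle\wt(\lambda),\beta\rangle=-1\}.$$
Since $w_0$ exchanges the positive and negative roots, we have
\begin{equation}\label{eq-d}
d(\lambda)+d(\lambda^*)=\#\{\beta\in\Phi:\langle\wt(\lambda),\beta\rangle=-1\}=|C|.
\end{equation}

Split $I=I_0\sqcup I_1$ so that each edge of the Dynkin diagram joins $I_0$ to $I_1$. Let $\tau_0(p)=0$ if $c(p)\in I_0$, and $\tau_0(p)=1$ if $c(p)\in I_1$. This is a height function. The elements with colours in $I_0$ are pairwise nonadjacent local minima, so we can flip all of them, one colour after another. We call this a \emph{round}. Afterwards $I_0$ and $I_1$ have exchanged roles, and the next round flips the elements with colours in $I_1$. We continue alternately.

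The colours used in any $h$ consecutive rounds spell a reduced word for $w_0$. This is the well-known fact that the alternating product with $h$ factors of $\prod_{i\in I_0}s_i$ and $\prod_{i\in I_1}s_i$, starting with either one, is a reduced expression for $w_0$; see \cite{Steinberg} and \cite[Chapter V, \S6, Exercise 2]{Bourbaki}.

The second telescoping argument identifies the outcome of $h$ rounds.

\begin{theorem}\label{thm-half}
Let $E$ be a $\tau_0$-frame, or a frame obtained from one by some number of rounds. Let $E'$ be obtained from $E$ by the next $h$ rounds. Then
$$\Hom^\bullet(E_\mu,E'_{\lambda^*})=\begin{cases}\kk[-d(\lambda)]&\text{if }\mu=\lambda,\\0&\text{otherwise.}\end{cases}$$
\end{theorem}

\begin{proof}
Let $i_1,\dots,i_m$ be the colours in the order in which they are used, and let $E^t$ be the frame after the first $t$ colours. We index it by weights, writing $E^t(\wt(\lambda))=E^t_\lambda$. Put
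$$w_t=s_{i_t}\cdots s_{i_1},\qquad\beta_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}.$$
Since the word is reduced and $w_m$ is the longest element, $\beta_1,\dots,\beta_m$ lists each positive root once.

Fix $t$ and write $i=i_t$. By Theorem \ref{thm-weights}, the $p$-pairs with $c(p)=i$ correspond exactly to the pairs $\{\xi,\xi-\alpha_i\}$ contained in $W\omega$. All weights in $W\omega$ have the same length, so these are the pairs $\{\xi,s_i\xi\}$ with $\langle\xi,\alpha_i\rangle=1$. In particular they are disjoint. Theorem \ref{thm-flip} now shows that
$$E^t(s_i\xi)=E^{t-1}(\xi)\qquad\text{if }\langle\xi,\alpha_i\rangle\ge0,$$
and that there is a triangle $E^t(\xi)\to E^{t-1}(\xi)\to E^{t-1}(s_i\xi)$ if $\langle\xi,\alpha_i\rangle=1$.

Define $X^t_\lambda=E^t(w_t\wt(\lambda))$, so that $X^0_\lambda=E_\lambda$ and $X^m_\lambda=E'_{\lambda^*}$. If $\langle\wt(\lambda),\beta_t\rangle\ge0$, then $X^t_\lambda=X^{t-1}_\lambda$. If $\langle\wt(\lambda),\beta_t\rangle=-1$, there is a triangle
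$$X^t_\lambda\to X^{t-1}_\kappa\to X^{t-1}_\lambda\to X^t_\lambda[1],\qquad\text{where }\wt(\kappa)=\wt(\lambda)+\beta_t.$$
Here $\kappa\subsetneq\lambda$, because $\beta_t$ is positive.

By induction on $t$, we obtain $\Hom^\bullet(E_\mu,X^t_\lambda)=0$ unless $\mu\subseteq\lambda$. In particular $\Hom^\bullet(E_\lambda,X^{t-1}_\kappa)=0$ in the triangle above, so
$$\Hom^\bullet(E_\lambda,X^t_\lambda)\cong\Hom^\bullet(E_\lambda,X^{t-1}_\lambda)[-1].$$
Such a step occurs for $d(\lambda)$ values of $t$, and hence $\Hom^\bullet(E_\lambda,X^m_\lambda)=\kk[-d(\lambda)]$.

If $\mu\subsetneq\lambda$, then $\mu^*\not\subseteq\lambda^*$, so $\Hom^\bullet(X^m_\mu,X^m_\lambda)=0$ by \eqref{eq-directed} for the frame $E'$. Theorem \ref{thm-recognize}(b), applied to the objects $X^m_\lambda[d(\lambda)]$, completes the proof.
\end{proof}

Comparing the two computations gives the periodicity for the whole family.

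\begin{theorem}\label{thm-all}
For every height function $\tau$ on $C$, we have $\SF^{h+1}\cong[\,|C|\,]$ on $D^b(A_\tau)$.
\end{theorem}

\begin{proof}
Triangle equivalences commute with Serre functors, so by Theorem \ref{thm-equiv} we may take $\tau=\tau_0$. Write $A=A_{\tau_0}$. Start from the frame $(P_\lambda)$, and let $E'$ and $E''$ be the frames after $h$ and $2h$ rounds. Two consecutive rounds flip each element of $C$ once. Applying Theorem \ref{thm-serre} $h$ times gives
\begin{equation}\label{eq-first}
\SF^hE''_\lambda\cong P_\lambda.
\end{equation}

On the other hand, Theorem \ref{thm-half} for the frame $E'$ shows that $\Hom^\bullet(E'_{\mu^*},E''_\lambda)$ is $\kk[-d(\lambda^*)]$ for $\mu=\lambda$, and zero otherwise. Theorem \ref{thm-half} for the frame $(P_\lambda)$ shows that
$$\Hom^\bullet(E'_{\mu^*},\SF P_\lambda)\cong\Hom^\bullet(P_\lambda,E'_{\mu^*})^*$$
is $\kk[d(\lambda)]$ for $\mu=\lambda$, and zero otherwise. A complex whose total cohomology is one-dimensional and lies in degree $0$ is isomorphic to a simple module. Under the equivalence that defines the frame $E'$, both $E''_\lambda[d(\lambda^*)]$ and $\SF P_\lambda[-d(\lambda)]$ therefore correspond to the simple module at $\lambda^*$. By \eqref{eq-d}, we obtain
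\begin{equation}\label{eq-second}
E''_\lambda\cong\SF P_\lambda[-|C|\,].
\end{equation}

Put $Z=\SF^{h+1}[-|C|\,]$. By \eqref{eq-first} and \eqref{eq-second}, there are isomorphisms $u_\lambda\colon ZP_\lambda\to P_\lambda$. It remains to make them natural. Every pair of ideals $(\lambda,\lambda+p)$ is allowed, and
$$u_{\lambda+p}\,Z(e_{\lambda,\lambda+p})\,u_\lambda^{-1}=a(\lambda,p)\,e_{\lambda,\lambda+p}$$
for some nonzero scalar $a(\lambda,p)$. If $\lambda+p$ and $\lambda+q$ are distinct ideals, then $p$ and $q$ are incomparable, so $(\lambda,\lambda+p+q)$ is allowed. Applying $Z$ to the two factorizations of $e_{\lambda,\lambda+p+q}$ gives
$$a(\lambda,p)\,a(\lambda+p,q)=a(\lambda,q)\,a(\lambda+q,p).$$

Any two linear extensions of $\lambda$ are connected by exchanges of adjacent incomparable elements. Hence the product $g(\lambda)$ of these scalars along a saturated chain from $\emptyset$ to $\lambda$ does not depend on the chain. Replacing $u_\lambda$ by $g(\lambda)^{-1}u_\lambda$ makes every $a(\lambda,p)$ equal to $1$.

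The morphisms $e_{\lambda,\lambda+p}$ and the identities generate $A$. So $ZA\cong A$ as right modules, compatibly with the left action of $A$. The functor $Z$ is the derived tensor product with a complex of bimodules, and we have shown that the cohomology of this complex is the bimodule $A$ in degree $0$. Thus $Z$ is isomorphic to the identity.
\end{proof}

The conjecture is a special case.

\begin{proof}[Proof of Theorem \ref{main}]
Outside the simply laced types, cominuscule posets occur only in types $B_n$ and $C_n$. The one of type $B_n$ is a chain with $2n-1$ elements, which also arises in type $A_{2n-1}$. The one of type $C_n$ is the shifted staircase, which also arises in type $D_{n+1}$, with $D_3=A_3$. All four root systems have Coxeter number $2n$. So we may assume that $\Phi$ is simply laced.

The two ends of a cover in $C$ differ by a simple root. Hence the usual height of a root is a height function on $C$ with no reversed cover. Its algebra is the incidence algebra of $J(C)$, and Theorem \ref{thm-all} applies.
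\end{proof}

\end{document}
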